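# Radiative Decay and Return of the Higgs Mode in a Trapped Dipolar Supersolid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analytically determine how the Higgs mode of a long, harmonically trapped dipolar supersolid mixes with sound near a continuous BEC-supersolid transition. The mode radiates phonons into the surrounding superfluid, at a rate that we obtain from the compressibility jump at the transition. This rate fixes the avoided crossings and shows that the known window with an isolated Higgs mode shrinks with atom number as $N^{-3/2}$. If the compressibility jump is small or sound is fast, the radiation cancels at a sequence of scattering lengths further inside the supersolid phase. There the Higgs mode is isolated again, in windows parametrically wider than the one at the transition.

---

A broken continuous symmetry allows two kinds of oscillation of the order parameter, one of its phase and one of its amplitude. Whether the amplitude (Higgs) oscillation is a well-defined mode depends on its coupling to the gapless excitations [1]. Dipolar Bose-Einstein condensates (BECs) are a clean setting for this question, because they crystallize into a supersolid through their own interactions [2–4]. In this letter, we calculate the coupling for a harmonically trapped gas.

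Hertkorn *et al.* [5] solved the Bogoliubov-de Gennes (BdG) equations numerically for a trapped three-droplet supersolid. They found a Higgs mode that is isolated within about $0.2\,a_0$ in scattering length, and that then loses its character in avoided crossings. Similar hybridization appears in simulations of mixtures [6]. Work on infinite tubes [7,8] and rings [9,10] avoids it through conservation of quasimomentum. To our knowledge, there is no theory for the strength of the hybridization in a harmonic trap, for its dependence on system size, or for whether the loss of the Higgs mode is final.

We begin with the scales involved. In a cloud of length $R$, the soft roton is confined to a central region of size $\ell\propto R^{1/2}$ [11]. The crystal forms there, and its amplitude oscillates at frequencies of order $1/\ell$. Sound of that frequency has a wavelength of order $\ell$, so the crystal emits it efficiently. The phonon levels of the whole cloud are spaced by only $1/R$. The Higgs mode of a long trap is therefore a resonance in a quasi-continuum.

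We describe the gas by the extended Gross-Pitaevskii equation (eGPE) used in Ref. [5]. We let the axial trap frequency $\omega_x\to0$ at fixed transverse confinement and fixed central linear density $\rho_0$, so that $N\propto1/\omega_x$. The uniform tube has chemical potential $\mu(\rho)$, sound speed $c=(\rho_0\mu'/m)^{1/2}$ and a roton with $\omega^2=\Delta^2+v^2(|k|-k_r)^2$. We make three assumptions:

1. Sound and this roton are the only soft modes.
2. The crystal forms at the center, with $\gamma=-\partial\Delta^2/\partial\rho>0$, and the rest of the cloud stays unmodulated.
3. The transition is continuous, with finite positive compressibilities $\kappa_{\rm BEC}$ and $\kappa_{\rm SS}$ on its two sides.

These correspond to the continuous transition found in Ref. [8] below the maximum of the roton instability line. We define

$$
\ell=\Big(\frac{2\mu'v^2}{\gamma m\omega_x^2}\Big)^{1/4},\qquad \lambda=-\frac{\Delta^2\ell^2}{v^2},\qquad s=\frac cv,\qquad \eta=\frac{\kappa_{\rm SS}}{\kappa_{\rm BEC}}-1 . \tag{1}
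$$

The control parameter $\lambda$ is linear in the scattering length $a_s$, with a slope proportional to $N$.

With lengths in units of $\ell$ and times in units of $\ell/v$, the eGPE reduces at leading order in $N^{-1/2}$ to

$$
A_{tt}=A_{xx}-(x^2-\lambda+|A|^2-P)A,\qquad P_{tt}-s^2P_{xx}=-\eta\,(|A|^2)_{tt}. \tag{2}
$$

Here $A$ is the envelope of the density modulation and $P$ is the local shift of the chemical potential. This type of coupling is known from plasma waves [12] and from the Landau theory of lattice supersolids [13]. Equation (2) follows from a multiple-scale expansion, for which we do not prove error bounds. Its consequences are derived in the supplementary material.

For $\lambda>1$ the ground state is $P=0$, $A=\phi(x)>0$, where $\phi''=(x^2-\lambda+\phi^2)\phi$. The crystal has radius $R_c\simeq\sqrt\lambda$. Phase fluctuations of $A$ decouple from sound. An amplitude fluctuation $h(x)e^{-i\omega t}$ obeys

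$$
(L-\omega^2)h=\phi P,\qquad P''+k^2P=-2\eta k^2\phi h, \tag{3}
$$

with $L=-\partial_x^2+x^2-\lambda+3\phi^2$ and $k=\omega/s$. The lowest eigenvalue $\omega_H^2$ of $L$ and its normalized eigenfunction $h_H>0$ define the bare Higgs mode. It is the continuation of the symmetric roton followed in Ref. [5].

The outer cloud enters through one phase $\Theta(\omega)$. The symmetric phonons of the unmodulated gas lie at $\Theta=j\pi$, and $T=d\Theta/d\omega\propto N$ is the travel time of sound from the center to the end. Eliminating $P$ gives the equation for the symmetric modes,

$$
\omega^2-\tilde\omega_H^2=\omega\,\Gamma\cot(\Theta+\vartheta). \tag{4}
$$

The shifted frequency $\tilde\omega_H$, the phase shift $\vartheta$ and the rate $\Gamma\ge0$ are smooth functions of $\omega$ determined by the crystal alone. Equation (4) has the form known for a level coupled to a ladder of states [14,15]. Our task is to find $\Gamma$.

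To follow the Higgs character, we use the fraction $Z_j$ of the kinetic energy of mode $j$ that is carried by $h_H$. It plays the role of the fidelity in Ref. [5], and it obeys $\sum_jZ_j=1$. In all regimes treated below, to leading order,

$$
Z_j^{-1}=1+\frac{\Gamma T}{2}+\frac{T}{2\Gamma}\Big(\frac{\omega_j^2-\tilde\omega_H^2}{\omega_j}\Big)^2 . \tag{5}
$$

For $\Gamma T\ll1$ the Higgs mode is a single BdG mode, except at avoided crossings of splitting $\sqrt{2\Gamma/T}$. For $\Gamma T\gg1$ it is spread over a Lorentzian of width $\Gamma$. We call the mode isolated if $\Gamma T<2$, which is when one BdG mode can hold more than half of the weight.

Close to the transition, for any $\eta$ and $s$, we find in physical units

$$
\boxed{\ \Gamma=\sqrt{\frac\pi2}\;\frac{\eta\,\ell}{c}\;\omega_H^2\ } \tag{6}
$$

with relative corrections of order $\lambda-1$. Apart from $\omega_x$, the coefficient contains only properties of the uniform tube. Since $\Gamma/\omega_H\to0$ at the transition, this decay does not overdamp the mode. All resolved crossings in this regime have the same relative splitting, $[\sqrt{2\pi}\,\eta\ell/(cT)]^{1/2}$. The mode is isolated as long as

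$$
\omega_H^2<\sqrt{\frac8\pi}\;\frac{c}{\eta\,\ell\,T}. \tag{7}
$$

Because $\omega_H^2$ is linear in $a_s$, the window of Ref. [5] has a width $\delta a_s\propto N^{-3/2}$. Inside it, the Higgs mode passes through a number of crossings that grows as $N^{1/4}$.

Further from the transition, we obtain $\Gamma$ in two limits. The first is a small compressibility jump, which is realized near the maximum of the roton instability line [8]. For any fixed $\lambda$ and $s$,

$$
\Gamma=\frac\eta s\Big[\int\phi\,h_H\cos\frac{\omega_Hx}{s}\,dx\Big]^2+O(\eta^2). \tag{8}
$$

The second is fast sound, $s\gg1$, with arbitrary $\eta$ and bounded $\omega_HR_c/s$. Then

$$
\boxed{\ \Gamma=\frac{\Gamma_0}{1+(1+\eta)\tan^2(\omega_HR_c/c_{\rm SS})}+o(\Gamma_0)\ } \tag{9}
$$

where $\Gamma_0=(\eta/s)(\int\phi h_H\,dx)^2$, and $c_{\rm SS}=c/\sqrt{1+\eta}$ is the speed of first sound in the crystal.

Both rates oscillate with $\lambda$. As the crystal grows, $h_H$ concentrates at its two edges, where the amplitude is softest. The waves emitted by the two edges can then cancel. We show that this cancellation is exact in Eq. (3). Call $\lambda$ a *dark point* if Eq. (3) has a solution on the Higgs branch for which both $h$ and $P$ decay at infinity. For any integer $J$, there are at least $J$ dark points in each of the following cases:

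- $s$ lies outside a discrete set of values, and $\eta$ is sufficiently small.
- $\eta>0$ is arbitrary, and $s$ is sufficiently large. As $s\to\infty$, these dark points satisfy

$$
\omega_HR_c/c_{\rm SS}\to(j-\tfrac12)\pi,\qquad j=1,\dots,J. \tag{10}
$$

At a dark point the Higgs mode is a bound state in the phonon continuum, of the Fabry-Pérot type known in optics [16]. Around it, the mode is isolated in a window at least of order $N^{-5/4}$ in $a_s$. This exceeds the window at the transition by a factor of order $N^{1/4}$.

These predictions can be tested by exciting the Higgs mode with a small change of $a_s$. For $\Gamma T\gg1$, the contrast oscillation should decay as $e^{-\Gamma t/2}$ until the sound returns at $t=2T$. At a dark point it should persist.

The theory has limits. It requires many droplets, so we do not expect it to be quantitative for the three droplets of Ref. [5]. It neglects the pinning of the modulation to the trap center, which is absent at every order of the expansion, and so it does not give the minimum Higgs gap found there. Like any BdG theory, it omits multi-phonon decay, thermal damping and critical fluctuations. We have not established dark points when $\eta$ and $s$ are both of order one.

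In conclusion, the hybridization of the trapped Higgs mode is governed by one radiative rate, which we have calculated. The isolation at the transition is a finite-size effect with a definite scaling law, and it is not the only regime in which the mode is isolated. A natural next step is to look for the first dark point in BdG calculations for longer traps.

## Supplementary material

### Envelope equations

Write $\psi=\sqrt n\,e^{i\theta}$. The continuity equation fixes the flow in terms of $n_t$, and the eGPE becomes the Euler-Lagrange equation of

$$
\tfrac12\langle n_t,D^{-1}n_t\rangle-E[n],\qquad D=-m^{-1}\nabla\cdot n\nabla .
$$

Here $E[n]$ is the eGPE energy of $\sqrt n$, including the dipolar and Lee-Huang-Yang terms. This Lagrangian is quadratic in $n_t$, so no term with a single time derivative can arise.

Let $n_\rho(\mathbf r_\perp)$ be the uniform tube state at linear density $\rho$, and let $f_r(\mathbf r_\perp)$ be the real transverse profile of the roton. We set

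$$
n=n_{\rho_0+\delta\rho}+\big(Ae^{ik_rx}f_r+{\rm c.c.}\big)+n_2,
$$

and normalize $f_r$ so that the roton has kinetic energy $|A_t|^2$ per length. Its quadratic potential energy is then $\Delta^2|A|^2+v^2|A_x|^2$, as required by its dispersion.

With $\epsilon=1/(k_r\ell)\propto N^{-1/2}$, the amplitude $A$ and the slow derivatives are $O(\epsilon)$. The quantities $\delta\rho$, $n_2$, $\Delta^2$, the mean flow velocity $w$ and the potential $V=m\omega_x^2x^2/2$ are $O(\epsilon^2)$.

The term $n_2$ contains the second harmonic and the changes of transverse shape at fixed $\rho$. These are gapped by assumption 1, and they enter the kinetic energy only beyond order $\epsilon^4$. We eliminate them by minimizing $E$, which produces a quartic coefficient $u_0$. Terms with a net oscillating factor integrate to zero. At order $\epsilon^4$ the Lagrangian density is therefore

$$
|A_t|^2-v^2|A_x|^2-(\Delta^2-\gamma\,\delta\rho)|A|^2-\frac{u_0}2|A|^4+\frac{m\rho_0}2w^2-\frac{\mu'}2\delta\rho^2-V\delta\rho ,
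$$

with the constraint $\delta\rho_t+\rho_0w_x=0$. Omitted terms such as $w\,{\rm Im}(A^*A_t)$ and $\delta\rho\,{\rm Im}(A^*A_x)$ are $O(\epsilon^5)$. The long-range dipolar tail contributes at $O(\epsilon^6\ln\epsilon)$.

The flow obeys $mw_t=-\delta\mu_x$, where $\delta\mu=\mu'\delta\rho+V-\gamma|A|^2$. We take $\rho_0$ to be the density of the uniform tube at the actual chemical potential, so that $\delta\mu=0$ in equilibrium. Eliminating $\delta\rho$ and $w$ gives

$$
A_{tt}=v^2A_{xx}-\Big[\Delta^2+\frac{\gamma}{\mu'}(V-\delta\mu)+u|A|^2\Big]A,\qquad \delta\mu_{tt}-c^2\delta\mu_{xx}=-\gamma(|A|^2)_{tt},
$$

with $u=u_0-\gamma^2/\mu'$.

In a uniform supersolid, $|A|^2=(\gamma\delta\rho-\Delta^2)/u_0$, and hence $d\mu/d\rho=\mu'u/u_0$. Assumption 3 then gives $u>0$ and $\eta=\gamma^2/(\mu'u)$. The substitutions $A\to vA/(\ell\sqrt u)$ and $\gamma\,\delta\mu/\mu'=v^2P/\ell^2$ yield Eq. (2).

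Two checks are available. The jump $\eta$ vanishes where $\gamma=0$, which is at the maximum of the roton instability line. Also, the uniform version of Eq. (3) gives the sound speed $c/\sqrt{1+\eta}$. Both agree with the numerical findings of Ref. [8].

### Elimination of the sound field

All functions are now even in $x$. Let $\omega_2^2$ be the second even eigenvalue of $L$, and take $\omega<\omega_2$. With $\Pi$ the projector orthogonal to $h_H$, write $h=\alpha h_H+(L-\omega^2)^{-1}\Pi\phi P$. Equation (3) becomes

$$
(\omega_H^2-\omega^2)\alpha=\langle\phi h_H,P\rangle,\qquad P''+k^2(1+2\eta B)P=-2\eta k^2\alpha\,\phi h_H, \tag{S1}
$$

where $B=\phi(L-\omega^2)^{-1}\Pi\phi$ is real and symmetric.

The positive function $\phi$ is a zero mode of $L-2\phi^2$, and hence its ground state. Thus $L\ge2\phi^2$, which implies

$$
0\le B\le\tfrac12(1-\omega^2/\omega_2^2)^{-1},\qquad \|\phi h_H\|^2\le\omega_H^2/2. \tag{S2}
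$$

On bounded continuous functions, define

$$
(Gf)(x)=i\eta k\int e^{ik|x-x'|}f(x')\,dx',\qquad K=GB .
$$

We verify below that $1-K$ is invertible in each regime. Setting $\alpha=1$, the bounded solutions of the second equation in (S1) are $P=P_{\rm out}+\beta P_0$, where

$$
P_{\rm out}=(1-K)^{-1}G\phi h_H,\qquad e^{i\vartheta}P_0=(1-K)^{-1}\cos kx .
$$

The homogeneous equation is real and has a one-dimensional solution space. We can therefore choose $P_0$ real, with $P_0\sim\cos(kx+\vartheta)$ as $x\to\infty$. Define

$$
F=\langle\phi h_H,P_0\rangle,\qquad \Gamma=\eta F^2/s . \tag{S3}
$$

Let $P_{\rm out}\sim Ce^{ikx}$. In Green's identity for $P_{\rm out}$ and $P_0$ on $x>0$, the terms with $B$ cancel by symmetry. What remains is $ikCe^{-i\vartheta}=-\eta k^2F$, so

$$
P_{\rm out}\sim i\eta kF\,e^{i(kx+\vartheta)}. \tag{S4}
$$

Outside the crystal, $P$ must match the standing wave of the outer cloud, $\cos(kx-\Theta)$. This defines $\Theta$, and for $\omega\gg\omega_x$ the WKB approximation gives $T=\int_0^Rdx/c(x)$. The matching requires $i\eta kF+\beta=-\eta kF\cot(\Theta+\vartheta)$. Hence

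$$
\langle\phi h_H,P\rangle=\Sigma-\omega\Gamma\cot(\Theta+\vartheta),\qquad \Sigma=\langle\phi h_H,P_{\rm out}\rangle-i\omega\Gamma .
$$

The matched solution is real, so $\Sigma$ is real. The response of $\alpha$ to a force proportional to $h_H$ is therefore

$$
\chi^{-1}=\tilde\omega_H^2-\omega^2+\omega\Gamma\cot(\Theta+\vartheta),\qquad \tilde\omega_H^2=\omega_H^2-\Sigma .
$$

Its poles give Eq. (4). Before sound returns from the ends, the waves are purely outgoing and the cotangent is replaced by $-i$. Then $\chi$ describes an oscillator with damping rate $\Gamma$.

The normal modes are orthogonal with respect to the kinetic energy, so $\chi=\sum_jZ_j/(\omega_j^2-\omega^2)$. Taking residues gives

$$
Z_j^{-1}=1+\frac{\partial\Sigma}{\partial\omega^2}+\frac{\Gamma T}{2}\big[1+\cot^2(\Theta+\vartheta)\big],
$$

up to relative corrections $O(T^{-1/2})$. These come from the frequency dependence of $\vartheta$ and of $\omega\Gamma$. The latter contributes $O(|F\cot|)$, and $2|F\cot|\le T^{-1/2}(1+TF^2\cot^2)$. The term $\partial\Sigma/\partial\omega^2$ vanishes in each limit below. Eliminating the cotangent with Eq. (4) gives Eq. (5).

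At a crossing with $\Gamma T\ll1$, Eq. (4) reduces to $2(\omega-\tilde\omega_H)^2=\Gamma/T$. This gives the splitting $\sqrt{2\Gamma/T}$.

### Decay near the transition and at weak coupling

Let $\delta=\lambda-1\to0$ and $h_0=\pi^{-1/4}e^{-x^2/2}$. Projecting the equation for $\phi$ on $h_0$, with $\int h_0^4=(2\pi)^{-1/2}$, gives

$$
\phi=(\sqrt{2\pi}\,\delta)^{1/2}\,[h_0+O(\delta)],\qquad h_H=h_0+O(\delta),\qquad \omega_H^2=2\delta+O(\delta^2).
$$

For $\omega=O(\omega_H)$ we have $k=O(\delta^{1/2})$ and $B=O(\delta)$. Thus $\|K\|=O(\delta^{3/2})$, and $1-K$ is invertible. It follows that

$$
F^2=\sqrt{2\pi}\,\delta\,[1+O(\delta)] .
$$

The leading part of $\Sigma$ is $-\eta k\iint(\phi h_H)(x)\sin(k|x-x'|)(\phi h_H)(x')=O(\omega^2\delta)$. Equation (S3) then gives $\Gamma=\sqrt{\pi/2}\,(\eta/s)\,\omega_H^2[1+O(\delta)]$. Restoring units yields Eq. (6).

At fixed $\lambda$ and $\eta\to0$, both $K$ and $\Sigma$ are $O(\eta)$, together with their frequency derivatives. Hence $P_0=\cos kx+O(\eta)$, which gives Eq. (8). These estimates are uniform on compact sets of $\lambda>1$.

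### The Higgs mode of a large crystal

We use two results of Ref. [17], namely its Theorem 1 in one dimension and its eigenvalue asymptotics. Let $\nu$ be the Hastings-McLeod solution of $4\nu''+y\nu-\nu^3=0$, which vanishes as $y\to-\infty$ and has $\nu^2=y+O(1)$ for $y\ge0$. Let $0<E_1<E_2$ be the lowest eigenvalues of $M=-4\partial_y^2+3\nu^2-y$. In our units, as $\lambda\to\infty$ and uniformly in $x$,

$$
\phi=\lambda^{1/6}\nu(y)+O(\lambda^{-1/2}),\quad y=\frac{\lambda-x^2}{\lambda^{1/3}},\qquad \omega_H^2\sim E_1\lambda^{1/3},\quad \omega_2^2\sim E_2\lambda^{1/3}. \tag{S5}
$$

For $x>0$, put $z=2\lambda^{1/6}(\sqrt\lambda-x)$. Then $y=z-z^2/(4\lambda^{2/3})$ and $L=\lambda^{1/3}(-4\partial_z^2+U)$, with $U=3\lambda^{-1/3}\phi^2-y$.

By (S5), $U$ converges locally uniformly to the potential of $M$. Moreover $U\ge|z|-{\rm const}$, because $y\ge z/2$ for $z>0$ and $-y\ge|z|$ for $z<0$. Therefore $\lambda^{-1/12}h_H$ decays exponentially in $z$, uniformly in $\lambda$, and converges to the normalized ground state $g>0$ of $M$. For $k=O(\lambda^{1/6})$ this gives

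$$
\int\phi h_H\cos kx\,dx=\lambda^{1/12}\Big\{{\rm Re}\Big[e^{ik\sqrt\lambda}\,W\Big(\frac{k}{2\lambda^{1/6}}\Big)\Big]+o(1)\Big\}, \tag{S6}
$$

where $W(p)=\int\nu g\,e^{-ipz}dz$. The function $W$ is analytic near the real axis, and $W(0)>0$.

In particular, $F_0=\int\phi h_H\,dx$ satisfies $F_0^2=O(\omega_H)$. In the variable $X=x/\sqrt\lambda$, the probability measure $\phi h_H\,dx/F_0$ converges to two equal point masses at $X=\pm1$.

### Decay for fast sound

Let $s\to\infty$ with $q=k\sqrt\lambda$ bounded and $|\omega^2/\omega_H^2-1|\le d$, where $d$ is small enough that $\omega/\omega_2$ stays bounded away from one. If $\lambda$ stays bounded, then $k,q\to0$ and $K\to0$. Hence $F/F_0\to1$, in agreement with Eq. (9). We may therefore assume $\lambda\to\infty$.

We first show that $B$ converges strongly in $L^2(dX)$ to $B_\infty$, the operator of multiplication by $\frac12$ on $|X|<1$ and by zero elsewhere. By (S2), it suffices to test on a dense set of functions.

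Let $f(X)$ be smooth with compact support in $|X|<1$, and set $h=f/(2\sqrt{\lambda-x^2})$. By (S5), $(L-\omega^2)h=\phi(f+e)$, where $e\to0$ uniformly and has the same support. Thus

$$
B(f+e)=\phi h-\phi h_H\langle h_H,h\rangle .
$$

The first term tends to $f/2$. By (S2), the second has norm $O(\omega_H\lambda^{-1/2})\|f\|\to0$.

Next let $f$ be supported in $|X|\ge1+b$, with $b>0$. The maximum principle gives $\phi\le\sqrt\lambda$, and $\phi''\ge b\lambda\phi$ holds for $|X|\ge1+b/2$. Hence, in that region,

$$
\phi\le\sqrt\lambda\,\exp\!\big[-\sqrt b\,\lambda\,(|X|-1-b/2)\big].
$$

Thus $Bf\to0$, which proves the claim. The same bound makes the region $|X|>2$ negligible in all integrals involving $B$.

Restricted to $|X'|\le2$, the kernels $e^{iq|X-X'|}$ form a precompact set in $L^2(dX')$ as $X$ and $q$ vary. Strong convergence is uniform on such a set. Since $B$ is symmetric, it follows that $\|K-GB_\infty\|\to0$ on bounded continuous functions.

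The compact operator $GB_\infty$ describes scattering by a slab $|X|<1$ with refractive index $r=\sqrt{1+\eta}$. At real frequency the slab has no purely outgoing solution, so $1-GB_\infty$ is invertible. Hence $(1-K)^{-1}$ is uniformly bounded.

Consequently $P_0$, with its sign fixed by $P_0(0)>0$, converges uniformly to the even standing wave of the slab. Inside the slab, that wave is $\cos(rqX)/(\cos^2rq+r^2\sin^2rq)^{1/2}$. Evaluating it at $X=\pm1$ gives

$$
\frac F{F_0}=\frac{\cos rq}{(\cos^2rq+r^2\sin^2rq)^{1/2}}+o(1),\qquad \Sigma=O(\eta kF_0^2)=O(\omega_H^2/s). \tag{S7}
$$

The bound on $\Sigma$ also holds for $\omega\,\partial_\omega\Sigma$. Indeed, $\omega\,\partial_\omega B$ is bounded as in (S2), and the linear growth of the differentiated kernel is controlled by the decay of $\phi$. Since $rq=\omega R_c/c_{\rm SS}$, Eqs. (S3) and (S7) give Eq. (9).

### Existence and width of the dark windows

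Suppose that at some $(\lambda,\omega)$

$$
F=0,\qquad 1-\frac{\omega^2}{\omega_H^2}-\frac{\Sigma}{\omega_H^2}=0 . \tag{S8}
$$

By (S4), $P_{\rm out}$ then decays at infinity. The pair $\alpha=1$, $P=P_{\rm out}$ solves both equations (S1), so $\lambda$ is a dark point.

We solve (S8) with the Poincaré-Miranda theorem. It states that two continuous functions on a rectangle have a common zero if one takes opposite signs on the left and right sides and the other on the top and bottom sides. We use the rectangle $\lambda_-\le\lambda\le\lambda_+$, $|\omega^2/\omega_H^2-1|\le d$.

In both limits $\Sigma/\omega_H^2\to0$, so the second function in (S8) has opposite signs at the top and bottom. It remains to choose $\lambda_\pm$ so that $F$ changes sign.

*Small $\eta$.* The real zeros of $W$ are isolated, so $W(\sqrt{E_1}/2s)\ne0$ except for a discrete set of $s$. At $\omega=\omega_H$, the phase $k\sqrt\lambda\sim\sqrt{E_1}\lambda^{2/3}/s$ grows without bound. By (S6), the integral in Eq. (8) changes sign infinitely often. Choose $J$ disjoint intervals with opposite signs at their ends. The signs persist for small $d$, and then for sufficiently small $\eta$. Each interval contains a dark point.

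*Large $s$.* Choose $\lambda_\pm$ such that $r\sqrt{E_1}\lambda_\pm^{2/3}/s=(j-\frac12)\pi\pm b$, with small $b>0$. By (S7), $F$ has opposite signs on these two sides for small $d$ and sufficiently large $s$. Since $b$ can be taken arbitrarily small, Eq. (10) follows.

Finally, fix $\eta$ and $s$, and let $\lambda_j$ be one of these dark points. The functions $F$ and $\Sigma$ are smooth and $|\partial\Sigma/\partial\omega^2|<1$, so the resonance frequency depends smoothly on $\lambda$. Therefore $\Gamma\le{\rm const}\,(\lambda-\lambda_j)^2$ near $\lambda_j$.

In units of $\ell/v$ we have $T\propto N^{1/2}$. The condition $\Gamma T<2$ thus holds in a range of $\lambda$ at least of order $N^{-1/4}$, which is a range of order $N^{-5/4}$ in $a_s$. The $O(\epsilon)$ corrections to Eq. (2) change $F$ by $O(N^{-1/2})$, which is small on this scale. At the transition, by contrast, $\Gamma\propto\lambda-1$. The window there has width $N^{-1/2}$ in $\lambda$, and hence $N^{-3/2}$ in $a_s$.
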